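\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem*{introsmall}{Theorem \ref{small}}
\newtheorem*{intromain}{Theorem \ref{main}}
\newtheorem*{introline}{Corollary \ref{twistor}}
\theoremstyle{definition}
\newtheorem{defin}[theo]{Definition}
\newtheorem{exam}[theo]{Example}

\newcommand{\IC}{\mathbb C}
\newcommand{\IR}{\mathbb R}
\newcommand{\IZ}{\mathbb Z}
\newcommand{\IP}{\mathbb P}
\newcommand{\ka}{\mathcal A}
\newcommand{\kb}{\mathcal B}
\newcommand{\kd}{\mathcal D}
\newcommand{\kf}{\mathcal F}
\newcommand{\kk}{\mathcal K}
\newcommand{\kl}{\mathcal L}
\newcommand{\ko}{\mathcal O}
\newcommand{\kx}{\mathcal X}
\newcommand{\ky}{\mathcal Y}
\newcommand{\kz}{\mathcal Z}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
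\DeclareMathOperator{\Hol}{Hol}
\DeclareMathOperator{\GL}{GL}

\title[Blanchard manifolds of maximal variation]{Blanchard manifolds of maximal variation and their deformations in the large}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider smooth fibrations by complex tori with trivial monodromy and generically finite period map. Such a fibration survives every small deformation of its total space. It survives every deformation in the large if the base has non-negative Kodaira dimension, or if the base is the projective line and the fibration is differentiably trivial. This determines the deformations in the large of the twistor spaces of flat tori and of Sommese's non-K\"ahler complex structures on real tori.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Given a compact complex manifold $X$, which complex manifolds can be reached from it by deformation? Call $X'$ a \emph{deformation in the large} of $X$ if the two are joined by a finite chain of smooth proper families over connected bases. To determine all such $X'$ one has to find a structure on $X$ that is inherited both by small deformations and by limits. Kuranishi theory is available for the first task. The second has to be done case by case.

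Catanese proved that every deformation in the large of a complex torus is a complex torus \cite{cat02,cat04}. A real torus carries many other complex structures, however. They come from a construction of Blanchard \cite{blanchard}. The linear complex structures on $\IR^{2k}$ form an open subset $\kz_k$ of a Grassmannian, and $\kz_k$ contains many compact subvarieties. A holomorphic map $p:B\to\kz_k$ gives a complex structure $X_p$ on $B\times\IR^{2k}/\IZ^{2k}$, fibred in complex tori over $B$. For $B=\IP^1$ one finds among these the twistor spaces of flat hyperk\"ahler tori. For an elliptic curve one gets Sommese's non-K\"ahler structures on real tori \cite{sommese}, and curves of higher genus lead to Calabi's examples \cite{calabi}. See \cite{cat02,COP} for the role of these manifolds in the characterisation of complex tori.

We call a smooth fibration by complex tori with trivial monodromy a \emph{Blanchard fibration}. It has \emph{maximal variation} if its period map $p$ is generically finite. Over a curve this just means that $p$ is not constant. There are two questions:
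\begin{itemize}
\item Does the fibration survive small deformations of the total space?
\item Does it survive in a smooth limit?
\end{itemize}

Catanese studied the first question in \cite{cat02} for two-dimensional tori over a curve, under additional hypotheses on the period map. In \cite[Section 5]{cat04} he points to the deformation theory of these manifolds as a source of open questions, and determines the deformations in the large for the narrower class of principal torus bundles over curves of genus at least two. Principal bundles over tori and iterated principal bundles are treated in \cite{catfred,rollenske}. For a principal bundle the period map is constant. We deal with the opposite case.

The usual criterion for the stability of a fibration $f:X\to B$ asks for the vanishing of $H^0(B,\Theta_B\otimes R^1f_*\ko_X)$. For a Blanchard fibration $R^1f_*\ko_X$ is globally generated, so this group is non-zero whenever $B$ is the projective line or a torus. Nevertheless the first question has a positive answer, with no hypothesis on the base.

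\begin{introsmall}
Let $\kx\to\Delta$ be a smooth proper family over a disc whose central fibre is the total space of a Blanchard fibration of maximal variation. Then the fibration extends to the family over a neighbourhood of the origin.
\end{introsmall}

The proof, in Section \ref{secsmall}, does not compute obstructions. A deformation that destroys the fibration produces a complex submanifold of $\IC^{2k}$ which is the graph of a Lipschitz map. By a theorem of Fernandes and Sampaio \cite{FS} such a submanifold is affine, and this contradicts maximal variation.

In Section \ref{seclimits} we turn to limits. The fibration extends as a singular foliation, and maximal variation provides enough meromorphic first integrals on every fibre of the family. The difficulty is to show that the translations along the tori do not acquire poles. We obtain:

\begin{intromain}
Let $f:X\to B$ be a Blanchard fibration of maximal variation over a compact complex manifold. Assume that one of the following holds:
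\begin{enumerate}
\item[(a)] $B$ has non-negative Kodaira dimension.
\item[(b)] $B=\IP^1$ and $f$ is differentiably trivial.
\end{enumerate}
Then every deformation in the large of $X$ is the total space of a Blanchard fibration of maximal variation over a deformation in the large of $B$.
\end{intromain}

The fibres may have any dimension, and so may the base in case (a). Taking for $B$ an abelian variety we find complete deformation classes of non-K\"ahler complex structures on real tori (Corollary \ref{tori}). Over the projective line the answer is explicit:

\begin{introline}
Let $p:\IP^1\to\kz_k$ be holomorphic and not constant. A compact complex manifold is a deformation in the large of $X_p$ if and only if it is isomorphic to $X_{p'}$ for some $p'$ in the connected component of $p$ in $\Hol(\IP^1,\kz_k)$. This applies in particular to the twistor space of a flat hyperk\"ahler torus.
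\end{introline}

For an arbitrary base we prove that, in a family over a disc, the fibration exists on all fibres outside a discrete set (Theorem \ref{limits}). We do not know whether exceptional fibres can really occur, for instance when $B$ is uniruled of dimension at least two.

\section{Blanchard fibrations}\label{secbasic}

This section fixes the notation and collects standard facts. Complex manifolds are connected, and $\Theta_X$ is the holomorphic tangent sheaf of $X$. A real vector field is called holomorphic if its flow is holomorphic; we then identify it with its $(1,0)$-part.

\subsection{The torus action and the period map}
Fix $k\geq1$ and put
\[\Lambda=\IZ^{2k},\qquad E=\Lambda\otimes\IR,\qquad T=E/\Lambda.\]
A complex structure on $E$ is determined by its $(-i)$-eigenspace $F\subset E_\IC$. The complex structures thus form the open subset
\[\kz_k=\{F\mid F\cap\bar F=0\}\]
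of the Grassmannian of $k$-planes in $E_\IC$.

\begin{defin}
A \textbf{Blanchard fibration} is a proper surjective holomorphic submersion $f:X\to B$ whose fibres are complex tori of dimension $k$, together with an identification of the local system $b\mapsto H_1(X_b,\IZ)$ with the constant system $\Lambda$.
\end{defin}

Let $V=f_*\Theta_{X/B}$ be the bundle of Lie algebras of the fibres. The period lattices vary holomorphically, so each element of $\Lambda$ is a holomorphic section of $V$. Hence every $e\in E$ defines a vertical holomorphic vector field on $X$, again denoted by $e$. These fields generate a free action of $T$ by biholomorphisms, whose orbits are the fibres. In particular $f$ is a differentiable principal $T$-bundle, and we call it \textbf{differentiably trivial} if this bundle is trivial.

Write $I(b)\in\End(E)$ for the complex structure of the fibre $X_b$. There is an exact sequence of holomorphic vector bundles
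\[0\to F\to E_\IC\otimes\ko_B\to V\to0,\]
in which $F_b$ is the $(-i)$-eigenspace of $I(b)$. The holomorphic map $p:B\to\kz_k$, $b\mapsto F_b$, is the \textbf{period map}. The line bundle $\det V$ is the pull-back of the Pl\"ucker bundle.

\begin{defin}
Let $B$ be compact of dimension $m\geq1$. The fibration has \textbf{maximal variation} if $p$ is an immersion at the general point of $B$. Equivalently, $c_1(V)^m>0$.
\end{defin}

In this case $B$ is generically finite over a projective variety, hence Moishezon, and there is $c>0$ with
\begin{equation}\label{big}
h^0(B,(\det V)^{j})\geq c\,j^m\qquad\text{for } j\gg0.
\end{equation}

\begin{lem}\label{quotient}
Suppose that $T$ acts freely by biholomorphisms on a complex manifold $X$ and that the orbits are complex submanifolds. Then $X/T$ is a complex manifold and $X\to X/T$ is a Blanchard fibration.
\end{lem}

\begin{proof}
The tangent spaces of the orbits are spanned by holomorphic vector fields, so the orbits are the leaves of a holomorphic foliation. Small holomorphic transversals give charts on the differentiable manifold $X/T$. The changes of charts are holonomy maps, hence holomorphic. Each orbit is a copy of $T$ with an invariant complex structure, that is, a complex torus.
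\end{proof}

\begin{lem}\label{vertical}
If $f:X\to B$ has maximal variation, then every holomorphic vector field on $X$ is tangent to the fibres of $f$.
\end{lem}

\begin{proof}
The fibres are compact and connected, so the field descends to a field $\xi$ on $B$. Its flow maps fibres biholomorphically to fibres and, by continuity, induces the identity on $\Lambda$. Therefore $dp(\xi)=0$, and $\xi=0$.
\end{proof}

\subsection{Families}
By a \textbf{family} we mean a proper holomorphic submersion $\pi:\kx\to\Delta$ onto a disc, with connected fibres $X_t$. For $U\subset\Delta$ we put $\kx_U=\pi^{-1}(U)$. By resolution of singularities, two points of a connected complex space can be joined by a chain of holomorphic discs. So families over discs suffice to generate all deformations in the large.

We say that $\pi$ is a \textbf{family of Blanchard fibrations} if it factors as
\[\kx\xrightarrow{\ \Phi\ }\kb\longrightarrow\Delta,\]
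where $\kb\to\Delta$ is a family and $\Phi$ is a Blanchard fibration. The number $c_1(V)^m$ is then the same on all fibres $B_t$. Hence if one member has maximal variation, all do.

We will use two known results.

\begin{theo}[Catanese {\cite{cat02}, \cite[Theorem 2.1]{cat04}}]\label{catanese}
If one fibre of a family is a complex torus, then all fibres are complex tori.
\end{theo}

\begin{theo}[Rao--Tsai \cite{RT}]\label{plurigenera}
If all fibres of a family are Moishezon, then they have the same plurigenera.
\end{theo}

Theorem \ref{plurigenera} is applied only to the family of bases. It is not needed when the base is a curve or a torus.

\subsection{Examples and counterexamples}

\begin{exam}\label{Xp}
Let $p:B\to\kz_k$ be holomorphic and let $V$ be the pull-back of the universal quotient bundle. Then $E\to V_b$ is a real isomorphism for every $b$. The quotient
\[X_p=V/\Lambda\to B\]
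is a differentiably trivial Blanchard fibration with period map $p$.

The maximal isotropic subspaces for a positive definite scalar product on $E$ lie in $\kz_k$. Those which meet a given one in a hyperplane form a projective space $\IP^{k-1}$. So for large $k$ every projective manifold of positive dimension is the base of a Blanchard fibration of maximal variation.
\end{exam}

\begin{exam}\label{twistorexam}
If $E$ is a quaternionic vector space, the imaginary unit quaternions define a holomorphic embedding $p:\IP^1\to\kz_k$. Here $V\cong\ko(1)^{\oplus k}$, and $X_p$ is the twistor space of the flat hyperk\"ahler torus $T$. Composing $p$ with a non-constant map from an elliptic curve to $\IP^1$ gives Sommese's complex structures on the real torus of dimension $2k+2$.
\end{exam}

\begin{exam}
Some hypothesis on the period map is necessary, even for small deformations. Let $C$ be an elliptic curve. The product $C\times C$ deforms to tori without curves. The product $\IP^1\times C$ deforms to $\IP(\ko_C\oplus L)$ with $L$ non-torsion of degree zero, and this surface has no elliptic fibration.
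\end{exam}

\section{Small deformations}\label{secsmall}

\subsection{Statement and preparations}
The aim of this section is the following result.

\begin{theo}\label{small}
Let $\pi:\kx\to\Delta$ be a family and let $f:X_0\to B$ be a Blanchard fibration of maximal variation. Then over a smaller disc around $0$ the family is a family of Blanchard fibrations extending $f$.
\end{theo}

We first show that the action of $T$ persists. This is the usual equivariant form of Kuranishi's construction and does not use maximal variation.

\begin{lem}\label{kuranishi}
After shrinking $\Delta$, the family is isomorphic to the one defined on $X_0\times\Delta$ by $T$-invariant forms $\mu(t)\in A^{0,1}(X_0,\Theta_{X_0})$ which depend holomorphically on $t$ and satisfy $\mu(0)=0$.
\end{lem}

\begin{proof}
The sequence
\[0\to f^*V\to\Theta_{X_0}\to f^*\Theta_B\to0\]
is $T$-equivariant, with $T$ acting trivially on $V$ and on $\Theta_B$. The sheaves $R^qf_*\ko_{X_0}$ are vector bundles with fibres $H^q(X_b,\ko)$, on which translations act trivially. By the Leray spectral sequence, $T$ acts unipotently on $H^1(X_0,\Theta_{X_0})$. Since $T$ is compact, it acts trivially.

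Choose a $T$-invariant Hermitian metric. Then every harmonic form $\eta\in A^{0,1}(X_0,\Theta_{X_0})$ is $T$-invariant, and $\bar\partial^*$ and the Green operator $G$ commute with $T$. The Kuranishi family \cite{kuranishi} is defined by the unique small solutions of
\[\mu=\eta+\tfrac12\bar\partial^*G[\mu,\mu].\]
These depend holomorphically on $\eta$, and by uniqueness they are $T$-invariant. Near $0$, our family is a pull-back of the Kuranishi family.
\end{proof}

To see that the orbits remain complex we use a theorem of Liouville type.

\begin{lem}\label{liouville}
Let $y:E\to E$ be a $C^1$ map with bounded differential. If $(dy_x)^2=-\mathrm{id}_E$ for all $x\in E$, then $dy$ is constant.
\end{lem}

\begin{proof}
Give $E\times E$ the complex structure $(u,v)\mapsto(v,-u)$. A tangent vector $(e,dy(e))$ of the graph $\Gamma$ of $y$ is mapped to
\[(dy(e),-e)=(dy(e),dy(dy(e))),\]
which is again tangent to $\Gamma$. So $\Gamma$ is a closed complex submanifold of $\IC^{2k}$ of dimension $k$.

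Since $y$ is Lipschitz, the part of $\Gamma$ in a ball of radius $R$ has volume $O(R^{2k})$. By Stoll's theorem \cite{stoll}, $\Gamma$ is algebraic. It is also bi-Lipschitz homeomorphic to $\IR^{2k}$. The main theorem of \cite{FS} says that a complex algebraic subset of $\IC^N$ which is bi-Lipschitz homeomorphic to a Euclidean space, outside compact sets, is an affine subspace. Hence $\Gamma$ is affine.
\end{proof}

\subsection{Proof of Theorem \ref{small}}
Let $J_t$ be the $T$-invariant complex structure defined by $\mu(t)$. By Lemma \ref{quotient}, applied to the total space of the family, it suffices to show that the orbits of $T$ are $J_t$-complex for all small $t$.

The $(0,1)$-tangent bundle of $J_t$ is the graph of $\mu(t)$, up to a sign convention. So the orbits are complex if and only if $\mu(t)$ maps vertical $(0,1)$-vectors to vertical vectors. This condition is holomorphic in $t$, and it is enough to verify it for small real $t$.

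For $e\in E$ the field $J_te$ is $T$-invariant. It therefore projects to a vector field
\[\Psi_t(e)=f_*(J_te)\]
on the differentiable manifold $B$. We have to show that $\Psi_t=0$. Suppose not. As $\Psi_t$ is real analytic in $t$ and $\Psi_0=0$, we can write
\[\Psi_t=t^r\psi+O(t^{r+1}),\qquad r\geq1,\quad\psi\neq0,\]
with convergence in the $C^2$ norm. Here $\psi$ is a linear map from $E$ to the vector fields on $B$.

The fields $e\in E$ commute and are holomorphic for $J_t$. Hence
\[[J_te,J_te']=-[e,e']=0\qquad(e,e'\in E).\]
Choose a local differentiable trivialisation of the principal $T$-bundle $f$. In it we have $J_te=A_te+\Psi_t(e)$, where $A_t$ is a function on the base with values in $\End(E)$, and $A_0=I$. The horizontal and vertical components of the bracket give
\[[\Psi_t(e),\Psi_t(e')]=0,\qquad \Psi_t(e)\cdot(A_te')=\Psi_t(e')\cdot(A_te),\]
where the dot denotes the derivative of an $E$-valued function along a vector field. Taking the coefficient of $t^{2r}$ in the first identity and of $t^r$ in the second, we get
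\begin{equation}\label{leading}
[\psi(e),\psi(e')]=0,\qquad \psi(e)\cdot(Ie')=\psi(e')\cdot(Ie).
\end{equation}
These identities no longer involve the trivialisation, so they hold on all of $B$.

Since $B$ is compact, the commuting fields $\psi(e)$ integrate to an action of the additive group $E$ on $B$. Fix $b\in B$ and let $u:E\to B$ be its orbit map, so that $du(e)=\psi(e)$. The second identity in \eqref{leading} says that the $E$-valued one-form on $E$ given at $x$ by
\[e\mapsto I(u(x))\,e\]
is closed. Hence $I\circ u=dy$ for a map $y:E\to E$. The function $I$ is bounded on $B$ and satisfies $I^2=-\mathrm{id}_E$. By Lemma \ref{liouville}, $I\circ u$ is constant.

As $b$ was arbitrary, $dp(\psi(e))=0$ everywhere, for all $e$. But $p$ is an immersion on a dense open set. So $\psi=0$, a contradiction.\qed

\section{Limits of Blanchard fibrations}\label{seclimits}

\subsection{Set-up and results}
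In this section we prove:

\begin{theo}\label{limits}
Let $\pi:\kx\to\Delta$ be a family, one fibre of which carries a Blanchard fibration $f:X\to B$ of maximal variation.
\begin{enumerate}
\item[(i)] There is a closed discrete set $S\subset\Delta$ such that the pull-back of $\pi$ to the universal covering of $\Delta\setminus S$ is a family of Blanchard fibrations extending $f$.
\item[(ii)] If $B$ has non-negative Kodaira dimension, then $\pi$ itself is a family of Blanchard fibrations extending $f$.
\item[(iii)] The same holds if $B=\IP^1$ and $f$ is differentiably trivial.
\end{enumerate}
\end{theo}

By Theorem \ref{small} there is a small disc $U\subset\Delta$ over which $f$ extends to a family of Blanchard fibrations $\Phi:\kx_U\to\kb_U$. We keep $U$ fixed and put $m=\dim B$. The next lemma reduces everything to the analytic continuation of the vector fields $e\in E$.

\begin{lem}\label{extension}
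If the vector fields $e\in E$ on $\kx_U$ extend holomorphically to $\kx$, then $\pi$ is a family of Blanchard fibrations extending $\Phi$.
\end{lem}

\begin{proof}
By the identity theorem the extended fields commute and are tangent to the fibres of $\pi$, so they are complete. Again by the identity theorem, the time-one flow of every $\lambda\in\Lambda$ is the identity. Thus $T$ acts on $\kx$ by biholomorphisms preserving $\pi$.

Let $H\neq0$ be a closed subgroup of $T$. Its fixed locus is a closed submanifold, whose tangent space at a point consists of the $H$-invariant tangent vectors. Averaging a lift of $\partial/\partial t$ over $H$ shows that $\pi$ is a submersion on this locus. Its image in $\Delta$ is therefore open and closed. As the image misses $U$, the locus is empty. So the action is free.

Finally, the complex span of the fields $e$ has dimension at most $k$ on $\kx_U$, hence everywhere. Their real span has dimension $2k$. So the orbits are complex and Lemma \ref{quotient} applies.
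\end{proof}

We will also use the following standard extension principle.
\begin{itemize}
\item[$(*)$] Let $\Sigma$ be a proper analytic subset of a complex manifold. A holomorphic vector field on the complement of $\Sigma$ extends everywhere, provided that it extends across a non-empty open part of each component of $\Sigma$ of codimension one.
\end{itemize}
Indeed, along the smooth part of such a component the negative Laurent coefficients vanish by the identity theorem. What remains has codimension at least two.

\subsection{The limit foliation}
Let $\kf\subset\Theta_{\kx/\Delta}$ be the saturation of the image of
\[\pi^*\pi_*\Theta_{\kx/\Delta}\to\Theta_{\kx/\Delta}.\]
By Lemma \ref{vertical}, over $U$ this is the relative tangent bundle of $\Phi$. So $\kf$ is a singular foliation of rank $k$. The set $Z$ where $\kf$ is not a subbundle is analytic of codimension at least two, and it is disjoint from $\kx_U$. Put
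\[\kd=(\Lambda^k\kf)^{**},\qquad\kl=K_{\kx/\Delta}\otimes\kd.\]
These are line bundles on $\kx$. Over $U$ they are $\Phi^*\det V$ and $\Phi^*K_{\kb_U/U}$ respectively. Contraction defines a map
\[\nu:\kl\to\Omega^m_{\kx/\Delta}.\]
Its zero set is exactly $Z$. Indeed, where $\nu$ does not vanish its kernel is a subbundle which agrees generically with the saturated sheaf $\kf$, and hence equals it.

A \textbf{first integral} is a meromorphic function on $\kx$ annihilated by $\kf$. The ratio of two sections of $\kd^j$ is a first integral, because this is true over $U$.

\begin{lem}\label{integrals}
For every $t_0\in\Delta$ there are $j\geq1$ and $s_0,\dots,s_m\in H^0(\kx,\kd^j)$ such that $s_0$ does not vanish identically on $X_{t_0}$ and the first integrals $g_i=s_i/s_0$ satisfy
\[dg_1\wedge\dots\wedge dg_m\not\equiv0\quad\text{on }X_{t_0}.\]
\end{lem}

\begin{proof}
The sheaf $\pi_*\kd^j$ is torsion-free, hence locally free, say of rank $r_j$. For $t\in U$ outside a countable set we have $r_j=h^0(B_t,(\det V)^j)$ for all $j$. By \eqref{big}, $r_j\geq cj^m$ for large $j$. Let $R_j$ be the image of the restriction map
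\[H^0(\kx,\kd^j)\to H^0(X_{t_0},\kd^j).\]
A section vanishing on $X_{t_0}$ is divisible by $t-t_0$, so $\dim R_j=r_j$.

Fix $j_0$ and $0\neq\sigma\in R_{j_0}$. Let $K$ be the field generated by the functions $s/\sigma^l$ with $s\in R_{lj_0}$ and $l\geq1$. It is finitely generated, being a subfield of the function field of $X_{t_0}$ \cite[\S3]{ueno}. Let $Y$ be a smooth projective model of $K$. Some smooth modification $\tilde X$ of $X_{t_0}$ maps holomorphically onto $Y$. Every prime divisor of $Y$ is dominated by a prime divisor of $\tilde X$, and $\sigma$ vanishes on only finitely many of the latter. So there is an effective divisor $H$ on $Y$ such that all $s/\sigma^l$ have poles bounded by $lH$. This gives $r_{lj_0}=O(l^{\dim Y})$, and hence $\dim Y\geq m$.

We can therefore choose $m$ algebraically independent functions $s/\sigma^l$ with a common $l$. The image of the meromorphic map to $(\IP^1)^m$ which they define is algebraic, hence everything. So their differentials are generically independent. It remains to lift the sections to $\kx$.
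\end{proof}

For such a choice of sections let $W\subset\kx$ be the Zariski open set of points $x\notin Z$ at which $s_0\neq0$ and $dt\wedge dg_1\wedge\dots\wedge dg_m\neq0$. It meets $X_{t_0}$.

\begin{defin}
A point of $\kx$ is \textbf{good} if it has an open neighbourhood $N\subset\kx\setminus Z$ with a proper holomorphic submersion from $N$ onto a ball, whose fibres are leaves of $\kf$. We denote the open set of good points by $\kx^\circ$ and put
\[S=\{t\in\Delta\mid X_t\cap\kx^\circ=\emptyset\}.\]
\end{defin}

Clearly $\kx_U\subset\kx^\circ$.

\begin{lem}\label{good}
There is a proper analytic subset $\Sigma\subset\kx$ with $\kx\setminus\Sigma\subset\kx^\circ$. The set $S$ is closed and discrete, and every leaf in $\kx^\circ$ is a complex torus.
\end{lem}

\begin{proof}
Take sections as in Lemma \ref{integrals}, for any $t_0$. Let $\Gamma\subset\kx\times\IP^m$ be the closure of the graph of $(s_0:\dots:s_m)$. The induced map $\gamma:\Gamma\to\IP^m\times\Delta$ is proper. Let $Q$ be the image under $\gamma$ of the part of $\Gamma$ lying over $\kx\setminus W$. It is an analytic set.

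Over $U$, both $W$ and $\Gamma$ are pulled back by $\Phi$ from the corresponding objects for $\kb_U$. These have dimension $m+1$. Hence $Q$ has dimension at most $m$ over $U$, and $Q\neq\IP^m\times\Delta$. Let $\Sigma$ be the image of $\gamma^{-1}(Q)$ in $\kx$. Then $\Sigma$ is a proper analytic subset, its complement is contained in $W$, and $\gamma$ induces a proper submersion
\[\kx\setminus\Sigma\to(\IP^m\times\Delta)\setminus Q.\]
The components of the fibres are leaves, so $\kx\setminus\Sigma\subset\kx^\circ$.

If $t\in S$, then $X_t$ is a component of $\Sigma$. So $S$ is closed and discrete. The set $\kx^\circ$ is connected, because it contains the dense connected set $\kx\setminus\Sigma$. By Theorem \ref{catanese}, the union of the leaves which are tori is open and closed in $\kx^\circ$. It contains $\kx_U$, so it is all of $\kx^\circ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{limits} (i)]
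The neighbourhoods $N$ of good points are Blanchard fibrations over balls. Their period lattices glue to a local system of holomorphic vector fields on $\kx^\circ$, which equals $\Lambda$ on $\kx_U$.

Put $\kx'=\kx_{\Delta\setminus S}$. A component of $\Sigma$ of codimension one which meets $\kx'$ is either a fibre $X_t$ with $t\notin S$, or it maps onto $\Delta$ and meets $\kx_U$. In both cases it meets $\kx^\circ$. So the local system has trivial monodromy around it, and therefore extends to a local system on $\kx'$. By $(*)$, applied on the universal covering of $\kx'$, its local sections are holomorphic vector fields on all of $\kx'$.

Now pull back to the universal covering of $\Delta\setminus S$, which is a disc containing a copy of $U$. The total space then has the same fundamental group as a fibre over $U$, so the local system becomes trivial. Lemma \ref{extension} applies.
\end{proof}

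For (ii) and (iii) it remains to show that $S$ is empty.

\subsection{Bases of non-negative Kodaira dimension}
We use a pluricanonical form on the base to keep the general leaf away from $Z$. The argument is in the spirit of Campana's theorem that fibrations of general type are almost holomorphic \cite{campana}.

\begin{proof}[Proof of Theorem \ref{limits} (ii)]
Let $t_0\in\Delta$ and take $g_1,\dots,g_m$ as in Lemma \ref{integrals}. By Theorem \ref{plurigenera} there is $j\geq1$ with $h^0(B_t,K_{B_t}^j)>0$ for all $t\in U$. So $\pi_*\kl^j$ has positive rank, and there is $s\in H^0(\kx,\kl^j)$ which does not vanish identically on $X_{t_0}$. Put
\[\omega=\nu^{\otimes j}(s)\in H^0\big(\kx,(\Omega^m_{\kx/\Delta})^{\otimes j}\big).\]
This tensor vanishes on $Z$. It does not vanish identically on $X_{t_0}$, since $Z$ has codimension at least two. We can write
\[\omega=h\cdot(dg_1\wedge\dots\wedge dg_m)^{\otimes j}\]
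with a meromorphic function $h$, the differentials being relative to $\Delta$. Over $U$ both $\omega$ and the $g_i$ come from $\kb_U$, so $h$ is a first integral. It restricts to a non-zero meromorphic function on $X_{t_0}$, and there $dh\wedge dg_1\wedge\dots\wedge dg_m=0$.

Let $\rho:\tilde X\to X_{t_0}$ be a smooth modification on which $h$ and $g=(g_1,\dots,g_m)$ become holomorphic maps to $\IP^1$ and $(\IP^1)^m$. Choose $\tilde x\in\tilde X$ outside the exceptional locus such that $x=\rho(\tilde x)$ lies in $W$, $h(\tilde x)\neq0,\infty$, and $g(\tilde x)\in\IC^m$ is a regular value of $g$. Let $\tilde L$ be the component through $\tilde x$ of the fibre of $g$. Then $h$ is constant on $\tilde L$, so $\rho^*\omega$ has no zero on $\tilde L$. Consequently $L=\rho(\tilde L)$ is disjoint from $Z$.

Thus $L$ is an irreducible compact analytic set of dimension $k$, tangent to the regular foliation $\kf$ on $\kx\setminus Z$. Each of its local branches is a plaque, so $L$ is a compact leaf. The global first integrals $t,g_1,\dots,g_m$ are coordinates on a transversal at $x$. They are preserved by the holonomy of $L$, which is therefore trivial. By Reeb's local stability theorem, $x$ is a good point. Hence $t_0\notin S$.
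\end{proof}

\subsection{The projective line}
Now there are no pluricanonical forms, and we study the degeneration of a single leaf instead. The following lemma uses the technique of Catanese \cite[Section 2]{cat04} and Rollenske \cite[Section 2]{rollenske}: a map to a torus is carried to the limit by following holomorphic one-forms inside a fixed rational part of the first cohomology. We need it for a singular central fibre.

\begin{lem}\label{albanese}
Let $q:\ky\to\Delta$ be a proper surjective holomorphic map from a normal connected complex space. Assume that $q$ is a smooth fibration by $k$-dimensional complex tori over $\Delta\setminus\{0\}$, and that $Y_0$ is reduced. Let $\chi:\pi_1(\ky)\to\Lambda$ be a homomorphism which restricts to an isomorphism on $\pi_1(Y_t)$ for $t\neq0$.

Then, after shrinking $\Delta$, there are a family of tori $\ka\to\Delta$ and a holomorphic map $a:\ky\to\ka$ over $\Delta$ which induces $\chi$ and is an isomorphism over $\Delta\setminus\{0\}$. Exactly one component of $Y_0$ maps onto $A_0$, and it does so bimeromorphically. Every other component contains a rational curve through its general point.
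\end{lem}

\begin{proof}
We have $q_*\ko_\ky=\ko_\Delta$, so $Y_0$ is connected. Since it is reduced, $H^0(Y_0,\ko)=\IC$, and this implies that $R^1q_*\ko_\ky$ is torsion-free. The homomorphism $\chi$ defines a map
\[\Hom(\Lambda,\IC)\otimes\ko_\Delta\to R^1q_*\ko_\ky.\]
Its kernel $\kk$ is therefore a subbundle. For $t\neq0$ the fibre $\kk_t$ is the space of holomorphic one-forms on $Y_t$, so $\kk$ has rank $k$. Let $\kappa_1,\dots,\kappa_k\in\Hom(\Lambda,\ko(\Delta))$ be a basis of $\kk$. Their classes in $H^1(\ky,\ko)$ vanish. This means that on the covering of $\ky$ defined by $\chi$ there are holomorphic functions $h_i$ with
\[h_i(\lambda y)=h_i(y)+\kappa_i(\lambda)\qquad(\lambda\in\Lambda).\]

We claim that $\kk_0$ contains no real vector other than $0$. After shrinking $\Delta$, the space $\ky$ retracts by deformation onto $Y_0$, so the covering of $Y_0$ is connected. A real vector of $\kk_0$ gives a holomorphic function on this covering with real periods. Its imaginary part descends to $Y_0$ and is constant by the maximum principle. So the function is constant and its periods vanish. This proves the claim.

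It follows that $(\kappa_1,\dots,\kappa_k)$ maps $\Lambda$ onto a lattice in $\IC^k$ for every $t$. The quotients form $\ka$, and $(h_1,\dots,h_k)$ defines $a$. For $t\neq0$ it is the Albanese map of the torus $Y_t$.

So $a$ is a proper bimeromorphic map onto a manifold. Exactly one component of $Y_0$ is the strict transform of $A_0$, and the others are exceptional. Near $A_0$, the map $a$ is dominated by a sequence of blow-ups with smooth centres \cite{hironaka}. Hence each exceptional divisor is bimeromorphic to a projective bundle with fibres of positive dimension.
\end{proof}

We recall that a non-constant holomorphic map $\varphi:\IP^1\to X$ is \emph{free} if $\varphi^*\Theta_X$ is globally generated. The following facts hold on any compact complex manifold, with the proofs of \cite[II.3]{kollar} and Sard's theorem. The images of the non-free maps cover a set of measure zero. The deformations of a free map are unobstructed, also when the image of one point is fixed. The evaluation map on the space of free maps is a submersion. So a general deformation of a free map avoids a given analytic set of codimension at least two and is transversal to a given reduced divisor.

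\begin{proof}[Proof of Theorem \ref{limits} (iii)]
All fibres are diffeomorphic to $S^2\times T$, so $H_1(\kx,\IZ)=\Lambda$. A local section of the local system constructed in the proof of (i) is determined by the homology class of its orbits of period one. Hence this local system is trivial. So the fields $e\in E$ are holomorphic on $\kx_{\Delta\setminus S}$ and define a Blanchard fibration there.

Let $t_0\in S$. We replace $\Delta$ by a small disc centred at $t_0$ and assume $S=\{0\}$. We will show that the fields $e$ extend across $X_0$. By Lemma \ref{extension} the points of $X_0$ are then good, which is a contradiction.

Let $\ell\in H_2(X_0,\IZ)$ be the class of $\IP^1\times\{\mathrm{pt}\}$. It generates the group of spherical classes, and
\begin{equation}\label{degree}
c_1(X_0)\cdot\ell=2+\deg V\geq3.
\end{equation}
Let $\theta\in H^{2k}(X_0,\IZ)$ be the product of the elements of a basis of $H^1(X_0,\IZ)$, ordered so that $\theta$ is Poincar\'e dual to $\ell$.

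\emph{Step 1: degenerating a leaf.}
Take $s_0,s_1$, $g=s_1/s_0$ and $W$ as in Lemma \ref{integrals} for $t_0=0$. For $b\in\IC$ write
\[\mathrm{div}\big((s_1-bs_0)|_{X_0}\big)=M_b+D,\]
where $D$ is the fixed part of the pencil. Note that $D\cap W=\emptyset$. We exclude finitely many $b$, so that every component $M$ of $M_b$ meets $W$.

In $W$, the hypersurface $\{s_1=bs_0\}\subset\kx$ is smooth and submersive over $\Delta$. Choose a local section of $\pi$ inside it through a point of $M\cap W$. Over a small disc, let $\ky(M)$ be the closure of the union of the tori through the points of this section with $t\neq0$. It is the irreducible component of $\{s_1=bs_0\}$ which contains $M$.

Make a base change $t=\tau^N$ and normalise. For suitable $N$ we get a space $\ky$ with reduced central fibre and a finite map $\ky\to\ky(M)$. The central fibre maps isomorphically over $M\cap W$. Apply Lemma \ref{albanese} to the homomorphism $\pi_1(\ky)\to H_1(\kx,\IZ)=\Lambda$. We obtain $a:\ky\to\ka$. Call $M$ \emph{dominant} if the component of $Y_0$ over $M$ is the one which maps onto $A_0$.

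\emph{Step 2: dominant components.}
Suppose that $M_b$ has a dominant component $M$ for uncountably many $b$. At the general point of $M$ the map $a$ is a local isomorphism, and the translation fields on $\ka$ are holomorphic. So near that point every $e\in E$ is bounded on the hypersurface $\{g=b\}$.

Cover $W\cap X_0$ by countably many coordinate polydiscs of $\kx$ in which $t$ and $g$ are two of the coordinates. One of them meets uncountably many dominant components. Expand $e$ there in a Laurent series in $t$. The coefficients of the negative powers vanish on uncountably many distinct hypersurfaces, hence identically. By $(*)$, the field $e$ extends across $X_0$, as required.

We may therefore assume that $M_b$ has no dominant component for all $b$ outside a countable set $P$, which includes the values excluded above. We show that this is impossible.

\emph{Step 3: intersection numbers.}
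Let $b\notin P$ and let $M$ be a component of $M_b$. The pull-back of $\theta$ to $Y_0$ is the pull-back under $a$ of a generator of $H^{2k}(A_0,\IZ)$. Since $M$ is not dominant, $\ell\cdot M=\int_M\theta=0$. Hence
\begin{equation}\label{zero}
\ell\cdot M_b=0.
\end{equation}
Let $Y_1$ be the component of $Y_0$ which maps onto $A_0$, and let $D_1$ be its image in $X_0$. If $D_1$ were a component $M'$ of $M_b$, then $\ky(M')=\ky(M)$ and $M'$ would be dominant. So $D_1$ is a component of $D$. From $\int_{Y_1}\theta=\pm1$ we see that $Y_1\to D_1$ has degree one and that
\begin{equation}\label{one}
\ell\cdot D_1=\pm1.
\end{equation}
In particular $D_1$ is bimeromorphic to the torus $A_0$.

A bimeromorphic map between tori is an isomorphism. So each component $D_i$ of $D$ which is bimeromorphic to a torus has a smooth dense Zariski open subset $D_i^\circ$, independent of $b$, on which any such bimeromorphic map is an open embedding.

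\emph{Step 4: a rational curve.}
For $b\notin P$, Lemma \ref{albanese} gives a rational curve through the general point of each component of $M_b$. These curves do not lie in a set of measure zero, so $X_0$ carries free rational curves. Take a free map $\varphi:\IP^1\to X_0$ for which $\deg\varphi^*\Theta_{X_0}$ is minimal. It is birational onto its image. Its class is $\delta\ell$, and $\delta\geq1$ because the degree is positive. Replacing $\varphi$ by a very general small deformation, we may assume:
\begin{itemize}
\item $x=\varphi(0)$ lies in $W$, and $b=g(x)\notin P$;
\item $\varphi$ meets each $D_i$ as above transversally, and only in $D_i^\circ$;
\item the splitting type $\varphi^*\Theta_{X_0}=\bigoplus\ko(a_i)$, with $a_1\geq a_2\geq\dots\geq0$, is the same for all nearby maps.
\end{itemize}

We claim that $a_2\geq1$. Otherwise, for $\varphi$ and all nearby maps, the sections vanishing at $0$ lie in the first summand, which is generically the tangent line of the curve. Then all small deformations of $\varphi$ sending $0$ to $x$ have the same image. As they have the same non-zero class, they differ from $\varphi$ by automorphisms of $\IP^1$ fixing $0$. These form a two-dimensional group. But the space of such deformations has dimension $\deg\varphi^*\Theta_{X_0}$, which is at least $3$ by \eqref{degree}. This proves the claim.

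Let $M$ be the component of $M_b$ through $x$, and take $\ky$, $a$, $Y_1$ and $D_1$ for this $M$. By \eqref{one} there is $z\in\IP^1$ with $\varphi(z)\in D_1^\circ$, and $z\neq0$ because $x\notin D$. Since $a_2\geq1$, some section of $\varphi^*\Theta_{X_0}$ vanishes at $0$ and is not tangent to the curve at $z$. It integrates to a deformation $\varphi_s$ with $\varphi_s(0)=x$. By transversality, the intersection point of $\varphi_s(\IP^1)$ with $D_1^\circ$ near $\varphi(z)$ moves with $s$.

\emph{Step 5: the contradiction.}
For $b'\neq b$ the divisor $M_{b'}$ does not contain $x$. By \eqref{zero} it is disjoint from $\varphi_s(\IP^1)$. So $g$ is constant on this curve, and the curve lies in $M$. It lifts to $Y_0$, through the unique point $x'$ over $x$. A torus contains no rational curve, so $a$ contracts the lift. Hence all the curves $\varphi_s(\IP^1)$ lie in the image $R\subset X_0$ of the fibre $a^{-1}(a(x'))$.

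The set $R$ is compact and analytic. By Step 4, $R\cap D_1$ has an irreducible component $C$ of positive dimension which meets $D_1^\circ$. Choose irreducible analytic sets
\[C'\subset a^{-1}(a(x')),\qquad C''\subset Y_1\]
which map finitely onto $C$. Let $\hat C$ be a resolution of a component of $C'\times_CC''$ which dominates $C$. The two maps
\[\hat C\to C'\xrightarrow{\ a\ }A_0,\qquad\hat C\to C''\xrightarrow{\ a\ }A_0\]
induce the same homomorphism $H_1(\hat C,\IZ)\to\Lambda$, namely the one given by $\hat C\to C\subset X_0$. The first map is constant. So the second lifts to the universal covering $\IC^k$ of $A_0$, and it is constant too. But $C$ has positive dimension and meets $D_1^\circ$, over which $a|_{Y_1}$ is injective. This contradiction completes the proof.
\end{proof}

\section{Applications}\label{secappl}

\subsection{The Main Theorem}

\begin{theo}\label{main}
Let $f:X\to B$ be a Blanchard fibration of maximal variation over a compact complex manifold. Assume that one of the following holds:
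\begin{enumerate}
\item[(a)] $B$ has non-negative Kodaira dimension.
\item[(b)] $B=\IP^1$ and $f$ is differentiably trivial.
\end{enumerate}
Then every deformation in the large of $X$ is the total space of a Blanchard fibration of maximal variation over a deformation in the large of $B$. The number $c_1(V)^m$ is unchanged.
\end{theo}

\begin{proof}
By Theorem \ref{limits}, every family having $X$ as a fibre is a family of Blanchard fibrations $\kx\to\kb\to\Delta$ extending $f$. All its members have the same $c_1(V)^m$, hence maximal variation.

They also satisfy the same hypothesis as $f$. In case (a) this follows from Theorem \ref{plurigenera}, since all $B_t$ are Moishezon. In case (b) all $B_t$ are projective lines, and the differentiable type of the principal $T$-bundle is constant. We conclude by induction on the length of a chain of families.
\end{proof}

\subsection{Real tori and twistor spaces}

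\begin{cor}\label{tori}
Let $A$ be an abelian variety of dimension $m\geq1$ and let $p:A\to\kz_k$ be holomorphic and generically finite, so that $X_p$ is diffeomorphic to a real torus of dimension $2(m+k)$. Then every deformation in the large of $X_p$ is a Blanchard fibration of maximal variation over an abelian variety of dimension $m$. In particular it has algebraic dimension at least $m$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} (a). The new base is a complex torus by Theorem \ref{catanese}. It is Moishezon, hence an abelian variety.
\end{proof}

By Example \ref{Xp}, every abelian variety occurs here for large $k$. The case $m=1$ contains Sommese's manifolds from Example \ref{twistorexam}.

We denote by $\Hol(\IP^1,\kz_k)$ the complex space of holomorphic maps from $\IP^1$ to $\kz_k$. It is open in the space of maps to the Grassmannian.

\begin{cor}\label{twistor}
Let $p:\IP^1\to\kz_k$ be holomorphic and not constant. A compact complex manifold is a deformation in the large of $X_p$ if and only if it is isomorphic to $X_{p'}$ for some $p'$ in the connected component of $p$ in $\Hol(\IP^1,\kz_k)$. This applies in particular to the twistor space of a flat hyperk\"ahler torus.
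\end{cor}

\begin{proof}
The manifolds $X_{p'}$ form a smooth proper family over $\Hol(\IP^1,\kz_k)$. This gives one implication.

Conversely, let $\kx\to\Delta$ be a family with $X_0=X_p$. By Theorem \ref{limits} (iii) it is a family of Blanchard fibrations over a $\IP^1$-bundle on $\Delta$, which we identify with $\IP^1\times\Delta$. The period maps $p_t$ depend holomorphically on $t$, so they stay in the component of $p$. It remains to see that $X_t\cong X_{p_t}$.

The fibration $X_t\to\IP^1$ is a torsor under the sheaf $V/\Lambda$ of sections of $X_{p_t}$. Consider the exact sequence
\[H^1(\IP^1,V)\to H^1(\IP^1,V/\Lambda)\to H^2(\IP^1,\Lambda).\]
The first group vanishes, because $V$ is globally generated. The image of our torsor in the last group is the characteristic class of the underlying principal $T$-bundle, which is zero. So the torsor is trivial and $X_t\cong X_{p_t}$. Induction along a chain of families finishes the proof.
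\end{proof}

\end{document}
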